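\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tu}{\tilde u}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\og}{\omega}
\newcommand{\Og}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\tte}{\mathtt e}
\newcommand{\ttf}{\mathtt f}
\newcommand{\ttk}{\mathtt k}
\newcommand{\sfX}{\mathsf X}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbn}{\mathbb N}

\begin{document}
\title{Little $q$-Schur algebras through tensor space}
\author{Claude}
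\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Fu and Wang classified the simple modules of little $q$-Schur algebras, the semisimple little $q$-Schur algebras and, at odd roots of unity, those of finite representation type. We give short proofs of all three theorems. The first is obtained by twisting highest weight modules with Lusztig's symmetries. The other two are read off from a string of monomials in a quantum symmetric power.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-Schur algebra $U_k(n,r)$ of Dipper and James \cite{DJ89} is a quotient of quantum $\mathfrak{gl}_n$; see \cite{BLM,Du}. When the parameter is a primitive $l'$th root of unity $\ep$, the image of Lusztig's infinitesimal quantum group in this quotient is the little $q$-Schur algebra $\tu_k(n,r)$, introduced in \cite{DFW05,Fu07}. It is contained in the infinitesimal $q$-Schur algebra $s_k(n,r)$, which is Cox's quantum analogue \cite{Cox,Cox00} of an algebra of Doty, Nakano and Peters \cite{DNP}; see \cite{Fu05}.

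Let $l$ be the order of $\ep^2$ and let $n\geq2$. The main results of Du, Fu and Wang \cite[5.5, 7.2, 8.10]{DFW12} are the following.
\begin{enumerate}
\item The simple $\tu_k(n,r)$-modules are the restrictions of the simple $s_k(n,r)$-modules, and are indexed by the reduction modulo $l'$ of an explicit set of weights $\sfX_1(l,r)$.
\item The algebra $\tu_k(n,r)$ is semisimple exactly when $r<l$, or $n=l=2$ and $r$ is odd.
\item For $l'$ odd and $k$ algebraically closed, $\tu_k(n,r)$ has finite representation type exactly when $r<l$.
\end{enumerate}
In \cite{DFW12}, (1) is deduced from the representation theory of the quantum Frobenius kernel $G_1$ and of $G_1T$ \cite{Don}, together with Cox's classification of simple $s_k(n,r)$-modules. Statement (2) is transferred from the corresponding theorem for $s_k(n,r)$ in \cite{Fu08b}. The proof of (3) uses Cox's block theorems to find the blocks for $n=2$, and then computes projective covers and quivers with relations in degrees $l$ and $l+1$.

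We prove (1)--(3) in Theorems \ref{simple}, \ref{semisimple} and \ref{finite} without using any of these results. Apart from the definitions, we quote three textbook facts: the realization of $U_k(n,r)$ on tensor space, the formulas for Lusztig's symmetries $T_i$, and the semisimplicity of the Hecke algebra for $r<l$. For (1), the point is that twisting by $T_i$ changes a highest weight $\la^0+l\nu$, with $\la^0$ restricted, by interchanging $\nu_i$ and $\nu_{i+1}$. For (2) and (3), we use monomials $z_0,z_1,\dots$ in a quantum symmetric power, any two consecutive ones being linked by a Chevalley generator. The link from $z_{l-1}$ to $z_l$ gives a non-split extension. Setting $z_{l'}=tz_0$ gives a one-parameter family of non-isomorphic modules. The second construction also works for even $l'$.

Several ingredients have precedents. The list of highest weights for $s_k(n,r)$, which we reprove, is due to \cite{DNP} in the classical case and to Cox in the quantum case. The closest argument to ours is Drenkhahn's classical proof \cite[\S3]{Dr}, which also uses the Weyl group to bring a negative coordinate of $\nu$ against the smallest coordinate of $\la^0$. That proof needs the lifting of restricted simple modules to the algebraic group. We avoid this by twisting, a familiar device for $G_1T$-modules (cf.\ \cite[II.9]{Jan87}). The action on polynomials is Hayashi's oscillator representation \cite{Ha}, whose submodules were studied by Thams \cite{Th}. Specializing central powers of the variables is a usual way to construct cyclic modules (cf.\ \cite{DJMM}), and for $n=2$ our families are of the kind known for small quantum $\mathfrak{sl}_2$ \cite{CP,Su}. The passage from degree $r$ to degree $r-2$ is the transfer map, also used in \cite{DFW12}.

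The tools on tensor space are collected in \S2. Simple modules are treated in \S3, semisimplicity in \S4, and representation type in \S5.

Throughout, $n\geq2$, and $k$ is a field of any characteristic with an element $\ep$ of multiplicative order $l'\geq3$. The order $l$ of $\ep^2$ is $l'$ or $l'/2$ according as $l'$ is odd or even. We put $[c]=(\ep^c-\ep^{-c})/(\ep-\ep^{-1})$, so that
\[
[c]=0\iff l\mid c,\qquad\qquad [c+l']=[c].
\]
Modules over finite dimensional algebras are finite dimensional left modules.

\section{Little $q$-Schur algebras and tensor space}

In this section we describe the algebras by operators and prove three preparatory lemmas.

Let $U_k(n)$ be Lusztig's divided power form of quantum $\mathfrak{gl}_n$ over $\mbz[\upsilon,\upsilon^{-1}]$, specialized at $\upsilon=\ep$. Its subalgebra $\tu_k(n)$ is generated by $E_i,F_i$ $(1\leq i<n)$ and $K_j^{\pm1}$ $(1\leq j\leq n)$. Put $\widetilde K_i=K_iK_{i+1}^{-1}$. The natural module $\Og$ has a basis $\og_1,\dots,\og_n$ with
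\[
E_i\og_a=\delta_{a,i+1}\og_i,\qquad F_i\og_a=\delta_{a,i}\og_{i+1},\qquad K_j\og_a=\ep^{\delta_{a,j}}\og_a .
\]
On tensor products, $E_i$, $F_i$ and $K_j$ act by
\[
E_i\ot\widetilde K_i+1\ot E_i,\qquad F_i\ot1+\widetilde K_i^{-1}\ot F_i,\qquad K_j\ot K_j .
\]
By quantum Schur--Weyl duality (\cite{Du}, \cite[Ch.~14]{DDPW}), the $q$-Schur algebra $U_k(n,r)$ is the image of $U_k(n)$ in $\operatorname{End}_k(\Og^{\ot r})$. It equals $\operatorname{End}_{\mathcal H}(\Og^{\ot r})$, where $\mathcal H$ is the Hecke algebra of $\fS_r$ with parameter $\ep^2$. Write $\tte_i,\ttf_i,\ttk_j$ for the images of $E_i,F_i,K_j$.

For $\mu\in\mbz^n$ let $|\mu|=\sum_j\mu_j$, and let $\La(n,r)=\{\mu\in\mbn^n\mid|\mu|=r\}$. A basis tensor has \emph{weight} $\mu$ if each $\og_j$ occurs in it $\mu_j$ times. Let $1_\mu\in U_k(n,r)$ be the projection onto the $\mu$-weight space, with $1_\mu=0$ for $\mu\notin\La(n,r)$. Let $\al_i\in\mbz^n$ have $1,-1$ in positions $i,i+1$ and zeros elsewhere, and write $\mu\leq\la$ if $\la-\mu\in\sum_i\mbn\al_i$. We have $\ttk_j=\sum_\mu\ep^{\mu_j}1_\mu$ and
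\begin{equation}\label{rel}
\begin{gathered}
\tte_i1_\mu=1_{\mu+\al_i}\tte_i,\qquad \ttf_i1_\mu=1_{\mu-\al_i}\ttf_i,\\
\tte_i\ttf_j-\ttf_j\tte_i=\delta_{i,j}\sum_\mu[\mu_i-\mu_{i+1}]1_\mu .
\end{gathered}
\end{equation}
The \emph{little} and the \emph{infinitesimal} $q$-Schur algebras are the subalgebras
\[
\tu=\tu_k(n,r)=\langle\tte_i,\ttf_i,\ttk_j\rangle\ \subseteq\ s=s_k(n,r)=\langle\tte_i,\ttf_i,1_\mu\rangle .
\]
If $r<l'$, the eigenvalues of the $\ttk_j$ separate the weights, so that $\tu=s$. An $s$-module $M$ is the direct sum of its weight spaces $M_\mu=1_\mu M$. A nonzero weight vector killed by all $\tte_i$ is called \emph{primitive}.

Let $\tau_i=(i,i+1)\in\fS_n$ act on $\mbz^n$ by permuting coordinates.

\begin{Lem}\label{twist}
For $1\leq i<n$ there is an automorphism $\theta_i$ of $s$ such that $\theta_i(1_\mu)=1_{\tau_i\mu}$ for all $\mu$.
\end{Lem}

\begin{proof}
We recall Lusztig's operator $T_i=T''_{i,1}$ on tensor space over $\mathbb Q(\upsilon)$; see \cite[5.2, 37.1]{L93} or \cite[8.2--8.14]{Jan96}. It is invertible and maps the $\mu$-weight space onto the $\tau_i\mu$-weight space. On each weight space, $T_i$ and $T_i^{-1}$ are $\mbz[\upsilon,\upsilon^{-1}]$-combinations of products of divided powers of $E_i$ and $F_i$. Conjugation $z\mapsto T_izT_i^{-1}$ fixes $E_j,F_j$ for $|i-j|>1$, and sends
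\begin{gather*}
E_i\mapsto-F_i\widetilde K_i,\qquad F_i\mapsto-\widetilde K_i^{-1}E_i,\\
E_j\mapsto E_iE_j-\upsilon^{-1}E_jE_i,\qquad F_j\mapsto F_jF_i-\upsilon F_iF_j\qquad(|i-j|=1).
\end{gather*}
Hence $T_i$ specializes to an invertible operator on $\Og^{\ot r}$. Conjugation by this operator sends $1_\mu$ to $1_{\tau_i\mu}$ and maps $s$ into $s$. It maps $s$ onto $s$ by dimension.
\end{proof}

Let $P=\bigoplus_{r\geq0}P_r$ be the graded algebra with generators $x_1,\dots,x_n$ and relations $x_bx_a=\ep x_ax_b$ for $a<b$. The monomials $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$, $\mu\in\mbn^n$, form a basis.

\begin{Lem}\label{poly}
Via $\og_a\mapsto x_a$, the space $P_r$ is a quotient of the $s$-module $\Og^{\ot r}$. The monomial $x^\mu$ has weight $\mu$, and
\begin{equation}\label{action}
\tte_ix^\mu=[\mu_{i+1}]x^{\mu+\al_i},\qquad \ttf_ix^\mu=[\mu_i]x^{\mu-\al_i}.
\end{equation}
\end{Lem}

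\begin{proof}
The kernel of the map from the tensor algebra onto $P$ is generated by the weight vectors $w_{a,b}=\og_a\ot\og_b-\ep^{-1}\og_b\ot\og_a$ with $a<b$. Both $E_i$ and $F_i$ kill $w_{i,i+1}$, and send every other $w_{a,b}$ to zero or to another such vector. So the kernel in degree $r$ is an $s$-submodule. Applying $E_i$ to the $p$th factor $x_{i+1}$ of $x^\mu$ and reordering gives $\ep^{p-\mu_{i+1}}\ep^{p-1}x^{\mu+\al_i}$. Applying $F_i$ to the $p$th factor $x_i$ gives $\ep^{1-p}\ep^{\mu_i-p}x^{\mu-\al_i}$. Now sum over $p$.
\end{proof}

\begin{Lem}\label{wedge}
For $1\leq c\leq n$, the vector
\[
D_c=\sum_{w\in\fS_c}(-\ep)^{-\ell(w)}\og_{w(1)}\ot\cdots\ot\og_{w(c)}
\]
is primitive of weight $(1^c,0^{n-c})$. Moreover, for $r\geq2$ the algebra $\tu_k(2,r-2)$ is a quotient of $\tu_k(2,r)$.
\end{Lem}

\begin{proof}
If $i\geq c$, then $E_i$ kills every term. If $i<c$, pair $w$ with $\tau_iw$, where $\ell(\tau_iw)=\ell(w)+1$. The image under $E_i$ of the second basis tensor is $\ep$ times that of the first, so the two terms cancel.

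For $n=2$, the vector $D_2=w_{1,2}$ is killed by $E_1$ and $F_1$, and each $K_j$ multiplies it by $\ep$. Restricting operators to $\Og^{\ot(r-2)}\ot D_2$ gives an epimorphism with $\tte_1\mapsto\tte_1$, $\ttf_1\mapsto\ttf_1$ and $\ttk_j\mapsto\ep\ttk_j$.
\end{proof}

\section{Simple modules of little $q$-Schur algebras}

We first reduce the classification to finding the highest weights of the simple $s$-modules, and then find these weights.

A bar denotes reduction modulo $l'$. For $\la\in\mbz^n$, let $\fL_k(\lb)$ be the simple $\tu_k(n)$-module containing a nonzero vector which is killed by all $E_i$ and on which each $K_j$ acts as $\ep^{\la_j}$. It is unique up to isomorphism (cf.\ \cite[5.11]{L90}). The following is the usual highest weight argument.

\begin{Lem}\label{hw}
Let $L$ be a simple $s$-module and put $L^+=\bigcap_i\ker(\tte_i|_L)$.
\begin{enumerate}
\item $L$ has a largest weight $\la$, and $L^+=L_\la$ is one dimensional. The weight $\la$ determines $L$ up to isomorphism.
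\item $L$ remains simple over $\tu$, and $L|_{\tu}\cong\fL_k(\lb)$.
\item Every simple $\tu$-module is the restriction of a simple $s$-module.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\La(n,r)$ is finite, all sufficiently long words in the $\tte_i$ are zero. So every nonzero $\tu$-submodule of $L$ meets $L^+$ nontrivially. By \eqref{rel}, $L^+$ is spanned by primitive vectors. If $y$ is one, of weight $\la$, then \eqref{rel} shows that $L=sy$ is spanned by the vectors $\ttf_{i_1}\cdots\ttf_{i_m}y$, $m\geq0$. Hence $\la$ is the largest weight of $L$ and $L_\la=ky$. As this holds for every primitive vector, $L^+=ky$.

Suppose that a second simple module $L'$ has a primitive vector $y'$ of weight $\la$. The submodule $s(y,y')$ of $L\oplus L'$ has a one dimensional $\la$-weight space, so contains neither summand. It is therefore the graph of an isomorphism. This proves (1).

Every nonzero $\tu$-submodule of $L$ contains $y$, and so equals $L$. This gives (2). By (2), a composition series of the regular $s$-module is also a composition series over $\tu$. Every simple $\tu$-module occurs in it, because $\tu\subseteq s$.
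\end{proof}

We denote the simple $s$-module of highest weight $\la$, when it exists, by $\widehat L_1(\la)$. Under the identification of $s$-modules with polynomial $G_1T$-modules of degree $r$ (see \cite{Cox00,Fu05}), this is the module so denoted in \cite{DFW12}. The identification is not used below.

With the convention $\la_{n+1}=0$, put
\begin{align*}
\sfX_1&=\{\la\in\mbz^n\mid0\leq\la_i-\la_{i+1}<l\text{ for }1\leq i\leq n\},\\
\sfX_1(l,r)&=\{\la\in\sfX_1+l\mbn^n\mid|\la|=r\}.
\end{align*}
Reducing the differences $\la_i-\la_{i+1}$ modulo $l$ shows that each $\la\in\mbz^n$ is uniquely of the form $\la^0+l\nu$ with $\la^0\in\sfX_1$ and $\nu\in\mbz^n$.

\begin{Lem}\label{swap}
Let $\la^0\in\sfX_1$ and $\nu\in\mbz^n$. If $\la=\la^0+l\nu$ is the highest weight of a simple $s$-module $L$, then $\la^0+l\tau_i\nu$ is also the highest weight of a simple $s$-module, for each $1\leq i<n$.
\end{Lem}

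\begin{proof}
Let $y$ span $L^+$ and put $a=\la^0_i-\la^0_{i+1}$. Thus $0\leq a<l$ and $a\equiv\la_i-\la_{i+1}\pmod l$. For $m\geq1$, \eqref{rel} gives
\[
\tte_i\ttf_i^my=[m][\la_i-\la_{i+1}-m+1]\,\ttf_i^{m-1}y,\qquad \tte_j\ttf_i^my=0\quad(j\neq i).
\]
The coefficient is nonzero for $1\leq m\leq a$, so $y'=\ttf_i^ay\neq0$. It vanishes for $m=a+1$, so $\ttf_i^{a+1}y$ lies in $L^+=L_\la$ and must be zero.

The vector $y'$ has weight $\kappa=\la-a\al_i=\tau_i\la^0+l\nu$. We claim that $L_{\kappa+\tau_i\al_j}=0$ for all $j$. For $j=i$, this space is spanned by $\ttf_i^{a+1}y=0$. For $j\neq i$, we have $\kappa+\tau_i\al_j\in\la+\al_j+\mbz\al_i$, so this weight is not $\leq\la$.

Let $L'$ be the simple module obtained by letting $z\in s$ act on $L$ as $\theta_i(z)$. Then $L'_\mu=L_{\tau_i\mu}$. In $L'$, the vector $y'$ has weight $\tau_i\kappa=\la^0+l\tau_i\nu$, and it is primitive because $L'_{\tau_i\kappa+\al_j}=0$ for all $j$. Now apply Lemma \ref{hw}(1).
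\end{proof}

\begin{Thm}\label{simple}
The highest weights of the simple $s_k(n,r)$-modules are precisely the elements $\la$ of $\sfX_1(l,r)$, and $\widehat L_1(\la)|_{\tu_k(n,r)}\cong\fL_k(\lb)$ for each of them. The modules $\fL_k(\lb)$, with $\lb$ running over $\overline{\sfX_1(l,r)}$, are pairwise non-isomorphic and exhaust the simple $\tu_k(n,r)$-modules.
\end{Thm}

\begin{proof}
Let $\la^0+l\nu$ be the highest weight of a simple $s$-module. By Lemma \ref{swap}, $\la^0+lw\nu\in\La(n,r)$ for every $w\in\fS_n$. The last coordinate gives $\la^0_n+l\nu_j\geq0$ for every $j$. Since $\la^0_n<l$, we obtain $\nu\in\mbn^n$. Hence $\la^0+l\nu\in\sfX_1(l,r)$.

Conversely, let $\la=\la^0+l\nu\in\sfX_1(l,r)$, and let $c_1,\dots,c_m$ be the column lengths of the partition $\la^0$. By Lemma \ref{poly}, $\Og^{\ot|\la^0|}\ot P_{l|\nu|}$ is a quotient of the $s$-module $\Og^{\ot r}$. It contains the nonzero vector
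\[
y=D_{c_1}\ot\cdots\ot D_{c_m}\ot x^{l\nu}
\]
of weight $\la$. Every factor is killed by all $E_i$, by Lemma \ref{wedge} and \eqref{action}. So $y$ is primitive, and a simple quotient of $sy$ has highest weight $\la$.

The remaining assertions follow from Lemma \ref{hw}, since the action of the $\ttk_j$ on the line $L^+$ determines $\lb$.
\end{proof}

\section{Semisimplicity of little $q$-Schur algebras}

Call the parameters \emph{exceptional} if $n=l=2$ and $r$ is odd. The next lemma will be used here with $m=l$, and in \S5 with $m=l'$.

\begin{Lem}\label{string}
Let $m\in\{l,l'\}$. Assume that $r\geq m$ and that the parameters are not exceptional. Then there are integers $r'\geq d\geq m$ such that $\tu_k(n,r')$ is a quotient of $\tu_k(n,r)$, $l\nmid d+1$, and $d=r'$ if $n=2$. The monomials
\[
z_j=x_1^{d-j}x_2^jx_3^{r'-d}\in P_{r'}\qquad(0\leq j\leq m),
\]
where the last factor is omitted if $n=2$, satisfy
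\begin{equation}\label{link}
\ttf_1z_j=[d-j]z_{j+1},\qquad \tte_1z_{j+1}=[j+1]z_j\qquad(0\leq j<m).
\end{equation}
For each $j$, at least one of these two coefficients is nonzero.
\end{Lem}

\begin{proof}
If $n\geq3$, take $r'=r$ and $d=m$. If $n=2$ and $l\nmid r+1$, take $d=r'=r$. In the remaining case $n=2$ and $l\mid r+1$, so $l\geq3$ by hypothesis. Then $r\geq m+l-1\geq m+2$ and $l\nmid r-1$, and we take $d=r'=r-2$, using Lemma \ref{wedge}.

Formula \eqref{link} is a case of \eqref{action}. If both coefficients vanished, $l$ would divide $(d-j)+(j+1)=d+1$.
\end{proof}

\begin{Thm}\label{semisimple}
The algebra $\tu_k(n,r)$ is semisimple precisely when $r<l$, or $n=l=2$ and $r$ is odd.
\end{Thm}

\begin{proof}
Suppose that $r\geq l$ and that the parameters are not exceptional. Apply Lemma \ref{string} with $m=l$. Let $W\subseteq P_{r'}$ be the span of the $x^\mu$ with $\mu_2\geq l$. By \eqref{action}, a generator that lowers $\mu_2$ lowers it by one, with coefficient $[\mu_2]$. Since $[l]=0$, $W$ is a submodule. Equation \eqref{link} with $j=l-1$ shows that $z_l\in W\cap\ttf_1P_{r'}$. But $z_l\notin\ttf_1W$, because $\ttf_1W$ involves only monomials with $\mu_2>l$. A direct summand $W$ would satisfy $W\cap\ttf_1P_{r'}=\ttf_1W$. So $\tu$ is not semisimple.

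Suppose that $r<l$. Then $\tu$ contains all $1_\mu$. It also contains all divided powers of the $\tte_i$ and $\ttf_i$, since those of order greater than $r$ vanish and $[1]\cdots[r]\neq0$. Hence $\tu=U_k(n,r)=\operatorname{End}_{\mathcal H}(\Og^{\ot r})$. The Hecke algebra $\mathcal H$ is semisimple when $[1]\cdots[r]\neq0$ \cite[4.3]{DJ87}, and therefore so is $\tu$.

Finally, suppose that the parameters are exceptional, and write $\tte=\tte_1$, $\ttf=\ttf_1$. We have $\tte^2=[2]\tte^{(2)}=0$ and likewise $\ttf^2=0$. The element $h=\tte\ttf-\ttf\tte$ is a polynomial in $\ttk_1,\ttk_2$. It is invertible by \eqref{rel}, since $\mu_1-\mu_2$ is odd for all $\mu\in\La(2,r)$. As $\ttk_j^{l'}=1$, any $\tu$-module $M$ is spanned by common eigenvectors $y$ of $\ttk_1,\ttk_2$. Each such $y$ is a multiple of $hy=\tte\ttf y-\ttf(\tte y)$, and both $\tte\ttf y$ and $\tte y$ are killed by $\tte$. Thus $M$ is the sum of the subspaces $kz+k\ttf z$, where $z$ runs over the common eigenvectors killed by $\tte$. For such $z$, the vector $\tte\ttf z=hz$ is a nonzero multiple of $z$, so $kz+k\ttf z$ is a simple submodule. Hence $M$ is semisimple.
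\end{proof}

\section{Representation type of little $q$-Schur algebras}

In this section the field $k$ is infinite. We close the string $z_0,\dots,z_{l'}$ into a cycle.

\begin{Prop}\label{family}
If $r\geq l'$ and the parameters are not exceptional, then $\tu_k(n,r)$ has infinitely many pairwise non-isomorphic modules of dimension at most $(l')^n$. In particular, it has infinite representation type.
\end{Prop}

\begin{proof}
Apply Lemma \ref{string} with $m=l'$. The elements $x_j^{l'}$ are central in $P$. By \eqref{action}, multiplication by them commutes with the action of $\tu_k(n)$. So, for $t\in k^\times$, the algebra $\tu_k(n)$ acts on
\[
Q_t=P\big/\bigl(x_2^{l'}-t,\ \ x_j^{l'}-1\ (j\neq2)\bigr).
\]
The monomials $x^\mu$ with all $\mu_j<l'$ form a basis of $Q_t$. Hence $\dim Q_t=(l')^n$, and the common eigenspaces of $K_1,\dots,K_n$ in $Q_t$ are lines. The image $M_t$ of $P_{r'}$ in $Q_t$ is a module for $\tu_k(n,r')$, and so for $\tu_k(n,r)$. The images $z_{j,t}\in M_t$ of the $z_j$ are nonzero. Since $x_1^{l'}z_{l'}=x_2^{l'}z_0$, they satisfy
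\[
z_{l',t}=t\,z_{0,t}.
\]

Let $\phi:M_t\to M_{t'}$ be an isomorphism. It preserves eigenspaces, so $\phi(z_{j,t})=c_jz_{j,t'}$ with $c_j\in k^\times$. Applying $\phi$ to an equation in \eqref{link} with nonzero coefficient gives $c_j=c_{j+1}$. Therefore $c_0=c_{l'}$, and
\[
tc_0z_{0,t'}=\phi(z_{l',t})=c_0z_{l',t'}=t'c_0z_{0,t'}.
\]
Thus $t=t'$, and the $M_t$ are pairwise non-isomorphic. Finitely many indecomposable modules have only finitely many direct sums of bounded dimension, so the last assertion follows.
\end{proof}

\begin{Thm}\label{finite}
Let $l'$ be odd. Then $\tu_k(n,r)$ is of finite representation type precisely when $r<l$.
\end{Thm}

\begin{proof}
Here $l=l'\geq3$, so the parameters are not exceptional. Use Theorem \ref{semisimple} for $r<l$ and Proposition \ref{family} for $r\geq l$.
\end{proof}

\begin{Rem}
Representation type for even $l'$ is not treated in \cite{DFW12}. Proposition \ref{family} and Theorem \ref{semisimple} settle it for $r\geq l'$: the type is finite only for exceptional parameters. For $r<l'$ we have $\tu_k(n,r)=s_k(n,r)$, and the question is the one answered for infinitesimal $q$-Schur algebras in \cite{Fu08a}.
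\end{Rem}

\end{document}
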